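# Spin structures on almost-flat manifolds with arbitrary holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gąsior, Petrosyan and Szczepański decided which almost-flat manifolds are spin when the Sylow 2-subgroup of the holonomy group is cyclic. Their criterion uses a trace and the abelianised fundamental group. We remove the hypothesis on the holonomy by a closed trace formula, and we determine exactly when the abelianisation, or any other nilpotent quotient, still suffices. We also show that the characteristic classes of almost-flat manifolds with given holonomy satisfy no universal relations beyond those of rational representations. Finally, in the cyclic case every spin structure bounds in dimension at least 3, whereas some flat spin manifolds bound for no spin structure. This answers a question of Davis and Fang.

## 1. Introduction

By theorems of Gromov and Ruh, an almost-flat manifold of dimension $n>0$ is an infra-nilmanifold $M=\Gamma\backslash N$. Its fundamental group is an extension
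$$1\to\Lambda\to\Gamma\xrightarrow{q}F\to1,$$
where $\Lambda$ is a lattice in the nilpotent Lie group $N$ and $F$ is the finite holonomy group. The action on the adapted lower central factors of $\Lambda$ gives a faithful representation $\theta:F\to GL_n(\mathbb Z)$. We use two facts from [GPS, §2].

* $TM$ is the flat bundle of $\rho\circ q$, where $\rho:F\to O(n)$ is isomorphic to $\theta\otimes\mathbb R$. So $M$ is orientable if and only if $\det\theta=1$. Spin structures then correspond to lifts $\varepsilon:\Gamma\to\mathrm{Spin}(n)$ of $\rho\circ q$.
* If $S$ is a Sylow 2-subgroup of $F$, an orientable $M$ is spin if and only if its *Sylow cover* $q^{-1}(S)\backslash N$ is spin.

### Previous results

The main theorem of [GPS] treats orientable $M$ with $S=\langle t\rangle$ cyclic of order $2^m$. It says that $M$ fails to be spin exactly when
$$\tfrac12\bigl(n-\operatorname{tr}\theta(t)^{2^{m-1}}\bigr)\equiv2\pmod4$$
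and $\Gamma_{ab}\to C_{2^m}$ does not factor through $C_{2^{m+1}}$.

For other holonomy groups, Lutowski–Putrycz [LP] and Lutowski–Petrosyan–Szczepański [LPS] give an algorithm. It passes to the Sylow cover, conjugates $\theta$ into signed permutation matrices, and checks relators in the Clifford algebra. They used it to treat flat manifolds of dimension at most 6 and almost-flat manifolds of dimension 4. Explicit criteria are known for flat manifolds with holonomy $C_2^d$ [MP, LPPS]. Orientable flat manifolds with $4\nmid|F|$ are spin [DSS].

Flat manifolds bound [HR], and so do almost-flat manifolds with $S$ cyclic or generalised quaternion [DF]. Davis and Fang ask whether every almost-flat spin manifold bounds a spin manifold after a suitable change of spin structure [DF, §1, Problem (a)]. The preprint [HHZ], which concerns oriented and spin$^c$ bordism, recalls this question. We use none of its results.

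### New results

Let $g_1,\dots,g_k\in GL_n(\mathbb R)$ preserve a common inner product, and let $\mathrm i=\sqrt{-1}$. Define matrices $B,D$, each consisting of $2k\times2k$ blocks of size $n$, by
$$B_{ab}=\operatorname{sign}(b-a)\,I,\qquad D_{2j-1,2j}=\mathrm i g_j,\qquad D_{2j,2j-1}=-\mathrm i g_j^{-1},$$
with all other blocks of $D$ zero. We show in §2 that $\det(B+zD)=\varphi(z)^2$ for a unique polynomial $\varphi$ with $\varphi(0)=1$. Put
$$s(g_1,\dots,g_k)=\frac{\varphi(1)}{(1+\mathrm i)^{kn}}.$$
As formal series,
$$\varphi(z)=\exp\sum_{m\ge1}\frac{(-1)^{m-1}z^m}{2m}\operatorname{tr}\bigl((B^{-1}D)^m\bigr).$$
So $s$ is a universal polynomial in the traces of words in the $g_j$.

For $k=1$ we have $\varphi(z)=\det(1+\mathrm izg)$. If $g^2=1$, this gives $s(g)=(-\mathrm i)^{(n-\operatorname{tr}g)/2}$. Thus the congruence of [GPS] is the one-variable case of the condition $s=-1$.

Given a finite presentation of $\Gamma$ with relators $r_1,\dots,r_m$, let $E$ be its exponent-sum matrix mod 2, with one row per relator. This matrix presents $\Gamma_{ab}\otimes\mathbb F_2$. For each $y$ in a basis of $\{y\in\mathbb F_2^m:yE=0\}$, the word $\prod r_l^{y_l}$ has even exponent sums. Rewrite it as a product of squares by repeatedly applying
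$$avaw=(av)^2\cdot v^{-1}w,\qquad ava^{-1}w=(av)^2(v^{-1}a^{-1}v)^2\cdot v^{-1}w,$$
where $a$ is the first letter. Call the resulting relations $x_1^2\cdots x_k^2=1$ the *test relations*. We write $\theta(x)$ for $\theta(q(x))$.

**Theorem A.** *For an orientable almost-flat manifold $M$ with any holonomy group, the following are equivalent.*

1. *$M$ is spin.*
2. *$s(\theta(x_1),\dots,\theta(x_k))=1$ whenever $x_1^2\cdots x_k^2=1$ in $\Gamma$.*
3. *This equality holds for the $m-\operatorname{rank}E$ test relations.*

The criterion uses the integer matrices $\theta(x)$ as given. It needs only matrix products, determinants and the square root of a polynomial. So it takes time polynomial in the size of the presentation and of the matrices of the generators.

For abelian holonomy, and hence for abelian $S$ through the Sylow cover, it becomes a linear congruence.

**Corollary A′.** *If $F$ is abelian, an orientable $M$ is spin if and only if every relation $x^2[a_1,b_1]\cdots[a_h,b_h]=1$ in $\Gamma$ satisfies*
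$$\tfrac14\bigl(n-\operatorname{tr}\theta(x)\bigr)+\sum_j\operatorname{codim}\operatorname{Fix}\langle\theta(a_j),\theta(b_j)\rangle\equiv0\pmod2 .$$

Next we find the exact range of the factorisation criterion of [GPS]. For a rational representation $W$ of $F$ with determinant 1, let $\widetilde F_W$ be the extension of $F$ by $\{\pm1\}$ pulled back from the spin group. Say that $M$ has *type $W$* if $\theta\otimes\mathbb Q\cong W\oplus\mathbb Q[F]^{4r}$ for some $r\ge0$. Then $M$ is orientable, and $\widetilde F_\theta\cong\widetilde F_W$ as extensions by the Whitney formula. Write $\gamma_jG$ for the lower central series and put $G_{[c]}=G/\gamma_{c+1}G$, so that $G_{[1]}=G_{ab}$.

**Theorem B.** *Let $F$ be finite, let $W$ be as above, put $\widetilde F=\widetilde F_W$, and let $c\ge1$.*

1. *If $-1\notin\gamma_{c+1}\widetilde F$, an almost-flat manifold of type $W$ is spin if and only if $\Gamma_{[c]}\to F_{[c]}$ lifts to $\widetilde F_{[c]}$.*
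2. *If $-1\in\gamma_{c+1}\widetilde F$, no criterion in terms of the character of $\theta$ and the map $\Gamma_{[c]}\to F_{[c]}$ exists. There are two almost-flat manifolds of type $W$ for which these data are isomorphic, and exactly one of them is spin.*

Part (1) is elementary, and the substance is in (2). For cyclic $F$ and $c=1$, part (1) is the theorem of [GPS]. It applies with $c=1$ whenever the Schur multiplier of $F$ has odd order. Through the Sylow cover, this includes generalised quaternion and semidihedral $S$. For arbitrary $S$ it applies to the Sylow cover with some $c$.

**Theorem C.** *Let $F$ be finite, $W$ any rational representation of $F$, and $d\ge1$. For all sufficiently large $r$ there is an almost-flat manifold $M$ with holonomy $F$ and $\theta\otimes\mathbb Q\cong W\oplus\mathbb Q[F]^r$ such that*
$$q^*:H^j(F;A)\to H^j(M;A)$$
*is injective for all $j\le d$, for $A=\mathbb Z$ and for every $A=\mathbb F_p$.*

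The next corollary characterises the holonomy groups that force a spin structure. Compare the classification problem in [Sz, §4].

**Corollary C′.**

1. *All orientable almost-flat manifolds with holonomy $F$ are spin if and only if $w_2(W)=0$ for every rational representation $W$ of $F$ with determinant 1. The same holds for spin$^c$, with the integral Bockstein of $w_2$ in place of $w_2$.*
2. *All orientable flat manifolds with holonomy $F$ are spin if and only if $4\nmid|F|$ or the condition on $w_2$ in (1) holds.*
3. *For each $e\ge1$, some almost-flat manifold with holonomy $C_2$ has $w_1=\dots=w_{2^e-1}=0$ and $w_{2^e}\ne0$.*

Vasquez [Va] proved that the characteristic classes of flat manifolds with holonomy $F$ vanish above a degree depending only on $F$. By (3), this fails for almost-flat manifolds.

**Theorem D.**

1. *If $S$ is cyclic and $n\ge3$, then $M$ is a spin boundary for each of its spin structures.*
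2. *A flat spin $n$-manifold that is a spin boundary for none of its spin structures exists if and only if $n\ge9$ and $n\equiv1,2\pmod8$.*

By (1), the conditions of [GPS] characterise being a spin boundary when $n\ge3$. Part (2) answers the question of Davis and Fang in the negative.

## 2. The trace formula

Simultaneous conjugation of the $g_j$ does not change $\det(B+zD)$, so we may assume that they are orthogonal. Then $B+zD$ is skew-symmetric. The scalar matrix $(\operatorname{sign}(b-a))$ of any even size has Pfaffian 1, by expansion along the first row. Hence $\det B=1$ and
$$\varphi(z)=\operatorname{Pf}(B+zD)/\operatorname{Pf}(B).$$
In particular, $s$ is a polynomial in the entries of the $g_j$.

If $n=1$ and all $g_j=1$, expansion gives
$$\operatorname{Pf}(B+zD)=\sum_{J\subset\{1,\dots,k\}}(\mathrm iz)^{|J|}=(1+\mathrm iz)^k.$$
For general $n$ and all $g_j=I$, the determinant is the $n$-th power of that for $n=1$. So $s(I,\dots,I)=1$.

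**Proposition 2.1.** *Let $g_j\in SO(n)$ have lifts $\tilde g_j\in\mathrm{Spin}(n)$. Then $s(g_1,\dots,g_k)$ is the scalar part of $\tilde g_1^2\cdots\tilde g_k^2$ in the Clifford algebra. In particular, if $g_1^2\cdots g_k^2=1$, then*
$$\tilde g_1^2\cdots\tilde g_k^2=s(g_1,\dots,g_k)\in\{\pm1\}.$$

*Proof.* We compute $\det(B+D)$ up to a nonzero factor depending only on $k$ and $n$. Make the invertible substitution
$$\psi_a=u_{a-1}-u_a\quad(1\le a\le2k),\qquad u_0=-u_{2k},$$
where $u_a\in\mathbb C^n$. Telescoping gives $(B\psi)_a=u_{a-1}+u_a$.

Put $(u,v,w)=(u_{2j-2},u_{2j-1},u_{2j})$ and $g=g_j$. Components $2j-1$ and $2j$ of $(B+D)\psi$ are
$$u+v+\mathrm ig(v-w),\qquad v+w-\mathrm ig^{-1}(u-v).$$
Multiply the second by $\mathrm ig$, whose determinant is $\mathrm i^n$. Half the sum and half the difference of the two expressions are then $u+\mathrm igv$ and $v-\mathrm igw$. The block rows have become
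$$R_a=u_{a-1}-h_au_a,\qquad h_{2j-1}=-\mathrm ig_j,\quad h_{2j}=\mathrm ig_j.$$
Replace $R_1$ by
$$R_1+h_1R_2+\dots+h_1\cdots h_{2k-1}R_{2k}=-(1+g_1^2\cdots g_k^2)u_{2k}.$$
The remaining rows are unitriangular in $u_1,\dots,u_{2k-1}$. So $\det(B+D)$ is a constant multiple of $\det(1+g_1^2\cdots g_k^2)$. Since $s(I,\dots,I)=1$,
$$s(g_1,\dots,g_k)^2=\det\tfrac12(1+g_1^2\cdots g_k^2).$$

Now let $\tilde g\in\mathrm{Spin}(n)$ cover a rotation $g$ with angles $\alpha_l$. Its scalar part is $\pm\prod\cos(\alpha_l/2)$, whose square is $\det\frac12(1+g)$. Thus the two functions in the statement have equal squares. They are real-analytic on the connected manifold $SO(n)^k$, because $\tilde g_j^2$ depends only on $g_j$. Both equal 1 at the identity, so they are equal. ∎

*Proof of Theorem A.* If $\varepsilon$ is a spin structure, apply Proposition 2.1 with $\tilde g_j=\varepsilon(x_j)$. This gives (1)⇒(2), and (2)⇒(3) is clear.

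Assume (3). Choose lifts to $\mathrm{Spin}(n)$ of the images of the generators. The relator $r_l$ evaluates to $(-1)^{b_l}$ for some $b\in\mathbb F_2^m$. Changing the signs of the lifts adds an arbitrary element of the column space of $E$ to $b$. So $M$ is spin if and only if $y\cdot b=0$ whenever $yE=0$.

For a basis vector $y$, the sign $(-1)^{y\cdot b}$ is the value of the word $\prod r_l^{y_l}=x_1^2\cdots x_k^2$. By Proposition 2.1 this value is $s(\theta(x_1),\dots,\theta(x_k))=1$. ∎

The same proof, applied to $\theta\oplus\det\theta$ and $\theta\oplus3\det\theta$, decides whether a non-orientable $M$ has a $\mathrm{Pin}^-$ or a $\mathrm{Pin}^+$ structure, respectively.

*Proof of Corollary A′.* Every word with even exponent sums has the form $x^2\prod[a_j,b_j]$. By the preceding proof, $M$ is spin if and only if all relations of this form evaluate to 1 on lifts.

Since $F$ is abelian, $\theta(x)^2=1$. By Proposition 2.1, a lift of $\rho(q(x))$ has square $(-1)^{(n-\operatorname{tr}\theta(x))/4}$.

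For commuting $g,h\in SO(n)$, decompose $\mathbb R^n$ into invariant lines and irreducible planes. On the planes both act by rotations. Deforming these rotation angles to zero does not change $[\tilde g,\tilde h]\in\{\pm1\}$. After the deformation the lifts are Clifford monomials $\pm e_I,\pm e_J$ with $|I|,|J|$ even. Their commutator is $(-1)^{|I\cap J|}=(-1)^{|I\cup J|}$. Finally, $\operatorname{codim}\operatorname{Fix}\langle g,h\rangle$ is $|I\cup J|$ plus twice the number of planes. ∎

## 3. Killing the homology of the nilpotent lattice

An *$F$-group* is a torsion-free group $\Gamma$ with a surjection to $F$ whose kernel $\Lambda$ is finitely generated and nilpotent. Put
$$V(\Gamma)=\bigoplus_j(\gamma_j\Lambda/\gamma_{j+1}\Lambda)\otimes\mathbb Q.$$
By Jordan–Hölder and Maschke, this $F$-module can be computed from any $\Gamma$-invariant central series of $\Lambda$. We need three standard constructions.

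**Existence.** Let $L=\bigoplus_C\mathbb Z[F/C]$, summed over the subgroups $C$ of prime order. Let $\xi\in H^2(F;L)$ have components corresponding, under Shapiro's lemma, to generators $\xi_C\in H^2(C;\mathbb Z)$. Then $\xi$ restricts nontrivially to every $C$. So the extension $\Gamma_\xi$ of $F$ by $L$ is torsion-free, and it is an $F$-group.

**Realisation.** If $V(\Gamma)$ is faithful, then $\Gamma$ is the fundamental group of an almost-flat manifold with holonomy $F$ and $\theta\otimes\mathbb Q\cong V(\Gamma)$; see [De]. Indeed, the induced extension of $F$ by the real Mal'cev completion $N$ of $\Lambda$ splits. This embeds $\Gamma$ in $N\rtimes F$, with $F$ acting faithfully on $N$.

**Padding.** For a $\mathbb ZF$-lattice $U$, the group $U\rtimes\Gamma$ is an $F$-group containing $\Gamma$, with representation $V(\Gamma)\oplus(U\otimes\mathbb Q)$. For any $W$ and all large $r$, we can choose $U$ to make this the faithful representation $W\oplus\mathbb Q[F]^r$.

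The next proposition is the main construction. Using a shift to kill homology is in the spirit of Mather's argument [Ma]. Here it has to be done within finitely generated nilpotent groups.

**Proposition 3.1.** *Every $F$-group $\Gamma$ embeds, over $F$, in an $F$-group $\Gamma'$ with kernel $\Lambda'$ such that:*

1. *$\Lambda\subset[\Lambda',\Lambda']$;*
2. *$H_j(\Lambda;\mathbb F_p)\to H_j(\Lambda';\mathbb F_p)$ is zero for all $j>0$ and all primes $p$ dividing $|F|$.*

*Proof.* Identify $\Lambda$ with $\mathbb Z^h$ by Mal'cev coordinates adapted to a central series with infinite cyclic factors. Products, powers and automorphisms of $\Lambda$ are given by rational polynomials. Also $\Lambda$ embeds in a group of upper unitriangular $l\times l$ rational matrices, with entries polynomial in the coordinates [Ha].

Let $P$ be the group, under pointwise multiplication, of maps $f:\mathbb Z\to\Lambda$ with polynomial coordinates. Inside $\operatorname{Map}(\mathbb Z,\Gamma)$ it is normalised by the constants $\Gamma$ and preserved by the shift $(\tau f)(x)=f(x+1)$. Put
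$$G=(P\Gamma)\rtimes\langle\tau\rangle,\qquad K=P\rtimes\langle\tau\rangle,$$
with $\langle\tau\rangle$ infinite cyclic. The group $G$ is torsion-free, because $\operatorname{Map}(\mathbb Z,\Gamma)$ and $\mathbb Z$ are. Also $G/K=F$.

*Step 1: $K$ is locally nilpotent.* For some $e$, a given finite subset of $P$ lies in the group $Y$ of unitriangular matrices over $\mathbb Q[x]$ whose $(a,b)$ entry has degree at most $e(b-a)$. The group $Y\rtimes\langle\tau\rangle$ acts faithfully on the finite-dimensional space of polynomial column vectors whose $a$-th entry has degree at most $e(l-a)+1$. Order the monomial basis first by position and then by degree. The action is unitriangular, so this group is nilpotent.

*Step 2: $\Lambda\subset[K,K]$.* For $a\in\Lambda$ and $f(x)=a^x$ we have $\tau f\tau^{-1}f^{-1}=a$.

*Step 3: comparison with periodic maps.* Fix a prime $p$. The polynomial group law of $\Lambda$ extends by continuity to $\widehat\Lambda=\mathbb Z_p^h$. Let $\widehat P$ be the group of continuous maps $\mathbb Z_p\to\widehat\Lambda$, and $P_0$ the group of locally constant maps $\mathbb Z_p\to\Lambda$. We regard both as discrete groups. The inclusions
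$$P\longrightarrow\widehat P\longleftarrow P_0$$
commute with $\tau$ and are the identity on $\Lambda$. We claim that they induce isomorphisms on $H_*(-;\mathbb F_p)$.

The coordinates give compatible central series of the three groups. On each factor the inclusions are
$$\operatorname{Int}(\mathbb Z)\longrightarrow C(\mathbb Z_p,\mathbb Z_p)\longleftarrow LC(\mathbb Z_p,\mathbb Z),$$
between integer-valued polynomials, continuous functions and locally constant functions. All three groups are torsion-free. Modulo $p$ they all become $C(\mathbb Z_p,\mathbb F_p)$. For $\operatorname{Int}(\mathbb Z)$ this follows from Mahler's theorem that a continuous function has a unique expansion $\sum a_j\binom xj$ with $a_j\in\mathbb Z_p$ and $a_j\to0$.

For a torsion-free abelian group $A$ we have $H_*(A;\mathbb F_p)=\bigwedge^*(A/pA)$, naturally in $A$ [Br, V.6]. The claim follows by induction along the central series, using the Lyndon–Hochschild–Serre spectral sequence.

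*Step 4: positive-degree homology of $\Lambda$ dies in $K$.* Let $\zeta\in H_j(\Lambda;\mathbb F_p)$ with $j>0$, and choose a power $m>j$ of $p$. The maps in $P_0$ of period $m$ form a group $\Lambda^m$. It contains $\Lambda$ diagonally, and $\tau$ permutes its factors cyclically.

Choose a homogeneous basis of $H_*(\Lambda;\mathbb F_p)$. Then $\tau$ permutes the Künneth basis of $H_j(\Lambda^m;\mathbb F_p)$ up to sign. No basis line is fixed, since a tensor $b^{\otimes m}$ has degree divisible by $m$. Each orbit therefore spans a cyclic $\mathbb F_p[\tau]$-module of dimension greater than 1, annihilated by $\tau^m-1=(\tau-1)^m$. This module is a single Jordan block of size greater than 1, so its fixed vectors lie in the image of $\tau-1$.

The diagonal image of $\zeta$ is fixed by $\tau$. Hence it lies in $(\tau-1)H_j(P_0;\mathbb F_p)$. By Step 3, the image of $\zeta$ in $H_j(P;\mathbb F_p)$ also lies in the image of $\tau-1$. It therefore vanishes in $H_j(K;\mathbb F_p)$, where $\tau$ acts by an inner automorphism.

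*Step 5: finite generation.* The group $\Lambda$ is finitely generated, $H_*(\Lambda;\mathbb F_p)$ is finite-dimensional, and homology commutes with directed unions. So the conclusions of Steps 2 and 4, for the finitely many $p$ dividing $|F|$, already hold in a finitely generated subgroup $K_0\subset K$ containing $\Lambda$.

Let $\Gamma'=\langle\Gamma,K_0\rangle\subset G$. Then $\Lambda'=\Gamma'\cap K$ contains $K_0$ and has finite index in $\Gamma'$. So it is finitely generated, and it is nilpotent by Step 1. ∎

*Proof of Theorem C.* Let $A=\mathbb Z/m$ with $m$ dividing $|F|$. By duality, the inclusion in Proposition 3.1 is zero on positive-degree $\mathbb F_p$-cohomology of the kernels. A composite of $\ell$ such inclusions is then zero on positive-degree $A$-cohomology whenever $A$ has length at most $\ell$. This follows by induction from the long exact sequence of $0\to A'\to A\to\mathbb F_p\to0$: after one restriction, a class comes from $A'$.

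We can therefore choose $F$-groups $\Gamma_0\subset\dots\subset\Gamma_d$ such that $H^b(\Lambda_i;A)\to H^b(\Lambda_{i-1};A)$ is zero for all $b>0$ and all these $A$. Consider the spectral sequences
$$E_2^{a,b}(i)=H^a(F;H^b(\Lambda_i;A))\Rightarrow H^{a+b}(\Gamma_i;A).$$
Restriction from $i$ to $i-1$ is the identity on the bottom row of $E_2$. It is zero on all other rows, on every page.

Fix $1\le j\le d$, and let $J_s(i)$ be the kernel of $H^j(F;A)\to E_s^{j,0}(i)$. Then $J_2(i)=0$, and $J_{j+1}(i)$ is the kernel of inflation to $\Gamma_i$. A class in $J_{s+1}(i)$ is, on page $s\ge2$, the differential of an element in row $s-1>0$. That element restricts to zero, so $J_{s+1}(i)\subset J_s(i-1)$. Consequently
$$J_{j+1}(d)\subset J_2(d-j+1)=0.$$

Injectivity for $A=\mathbb Z$ follows, since $H^j(F;\mathbb Z)$ embeds in $H^j(F;\mathbb Z/|F|)$ for $j>0$. For $p\nmid|F|$ there is nothing to prove. Finally, pad $\Gamma_d$ and realise the result. The padded group contains $\Gamma_d$, so inflation remains injective. ∎

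*Proof of Corollary C′.* (1) Sufficiency follows from $w_2(M)=q^*w_2(\theta)$. For necessity apply Theorem C with $d=3$ and $4\mid r$.

(2) Sufficiency follows from (1) and the result of [DSS] quoted in §1. Suppose that $4$ divides $|F|$. By the five-term exact sequence, the kernel of $H^2(F;\mathbb F_2)\to H^2(\Gamma_\xi;\mathbb F_2)$ consists of the images of $\xi$ under the $F$-maps $L\to\mathbb F_2$. These maps are sums of augmentations. So the kernel is spanned by the corestrictions $\operatorname{cor}_C^F(\xi_C\bmod2)$ with $|C|=2$.

Choose a subgroup $H\supset C$ of order 4. For both groups of order 4, restriction $H^2(H;\mathbb F_2)\to H^2(C;\mathbb F_2)$ is onto. Since $\operatorname{cor}\circ\operatorname{res}=2$, the map $\operatorname{cor}_C^H$ is zero in degree 2. Thus the kernel is zero. If $w_2(W)\ne0$, padding $\Gamma_\xi$ to type $W$ gives a flat manifold that is not spin.

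(3) Let $W$ be $2^e$ copies of the sign representation. Take $d=2^e$ and $r$ divisible by $2^{e+1}$. In $H^*(C_2;\mathbb F_2)=\mathbb F_2[x]$ we then have $w(\theta)=(1+x)^{2^e+r}=1+x^{2^e}+\cdots$. ∎

## 4. Proof of Theorem B

A manifold of type $W$ is spin if and only if $q$ lifts to $\widetilde F$.

(1) If $-1\notin\gamma_{c+1}\widetilde F$, then $\widetilde F$ is the fibre product of $F$ and $\widetilde F_{[c]}$ over $F_{[c]}$. So $q$ lifts if and only if $\Gamma\to F_{[c]}$ lifts to $\widetilde F_{[c]}$. Any such lift factors through $\Gamma_{[c]}$.

(2) *A group that does not lift.* Apply Proposition 3.1 $c$ times. This gives $F$-groups $\Gamma_*\subset\Gamma_0$ with $\Lambda_*$ inside the $c$-th derived subgroup of $\Lambda_0$, and hence inside $\gamma_{c+1}\Lambda_0$. The image of $\Gamma_*$ therefore splits the surjection $\Gamma_0/\gamma_{c+1}\Lambda_0\to F$.

Put $\widetilde\Gamma_0=\Gamma_0\times_F\widetilde F$, and regard $\Lambda_0$ as its subgroup $\Lambda_0\times\{1\}$. The splitting gives a copy of $\widetilde F$ in $\widetilde\Gamma_0/\gamma_{c+1}\Lambda_0$ with the same central element $-1$. Since $-1\in\gamma_{c+1}\widetilde F$, it follows that
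$$-1\in\gamma_{c+1}\widetilde\Gamma_0.\tag{$*$}$$
In particular, the central extension $\widetilde\Gamma_0\to\Gamma_0$ does not split. So $\Gamma_0\to F$ does not lift to $\widetilde F$.

*Two extensions.* Choose a finitely generated free group $\Phi$ mapping onto $\widetilde F$, and let $R=\ker(\Phi\to F)$. Let $L$ now denote the $\mathbb ZF$-lattice $R/[R,R]$. The kernel of $\Phi/[R,R]\to\widetilde F$ is a sublattice $L_1\subset L$ of index 2. Put $L_2=L$ and
$$H_1=\Gamma_0\times_F(\Phi/[R,R]),\qquad H_2=L\rtimes\Gamma_0.$$
Both are extensions of $\Gamma_0$ by $L$, and both are $F$-groups with kernel $\Lambda_0\times L$. Moreover $H_1/L_1=\widetilde\Gamma_0$.

Choose a free $\mathbb ZF$-module $U_0$ of finite rank with surjections $f_i:U_0\to L_i$ for $i=1,2$, and put $U=U_0^c$. Define an automorphism $\tau_i$ of $U\rtimes H_i$ that is the identity on $H_i$ and acts on the abelian normal subgroup $U\times L$ by
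$$(u_1,\dots,u_c;\,l)\mapsto(u_1,\,u_2+u_1,\dots,u_c+u_{c-1};\ l+f_i(u_c)).$$
This is well defined because the displayed map is $F$-equivariant and fixes $L$. Put
$$\Gamma_i=(U\rtimes H_i)\rtimes_{\tau_i}\mathbb Z .$$
It is an $F$-group with nilpotent kernel $\Lambda_0\times((U\times L)\rtimes\mathbb Z)$. The representation
$$V(\Gamma_i)\cong V(\Gamma_0)\oplus\bigl((U\oplus L\oplus\mathbb Z)\otimes\mathbb Q\bigr)$$
does not depend on $i$. Neither does the group $\Gamma_i/L=(U\rtimes\Gamma_0)\rtimes\mathbb Z$ with its map to $F$.

*The nilpotent quotients agree.* The map $(\tau_i-1)^c$ takes the first copy of $U_0$ onto $L_i$. So $L_i\subset\gamma_{c+1}\Gamma_i$. By $(*)$ we also have $L\subset L_1\cdot\gamma_{c+1}H_1$. Hence $L\subset\gamma_{c+1}\Gamma_i$ for both $i$, and $(\Gamma_1)_{[c]}\cong(\Gamma_2)_{[c]}$ over $F_{[c]}$.

*Exactly one group lifts.* The projection $H_1\to\widetilde F$ kills $L_1$. It therefore extends to $\Gamma_1$ by sending $U$ and $\mathbb Z$ to 1. On the other hand, $\Gamma_2$ contains $\Gamma_0$, so $\Gamma_2\to F$ does not lift.

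Finally, pad both groups by the same lattice to reach type $W$, and realise them. Padding preserves all these properties. ∎

## 5. Spin bordism

A closed spin manifold is a spin boundary if and only if its Stiefel–Whitney numbers and its $KO$-characteristic numbers vanish [ABP]. The latter are the indices $\operatorname{ind}_M(X)\in KO_n(\mathrm{pt})$ of the Dirac operator twisted by certain integer polynomials $X$ in the exterior powers of $TM$.

For almost-flat $M$, these $X$ come from virtual real representations of $F$. If $4\mid n$, the indices are rational Pontryagin numbers, and they vanish because $TM$ has finite structure group. So the $KO$-numbers can be nonzero only for $n\equiv1,2\pmod8$, where $KO_n(\mathrm{pt})=\mathbb Z/2$.

Let $\Delta$ be the complex spin module if $n=8k+1$, and a half-spin module if $n=8k+2$. In both cases $\dim\Delta=2^{4k}$. The index is the parity of the complex dimension of the space of twisted harmonic spinors with values in $\Delta$ [AS; LM, II.7].

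**Lemma 5.1.** *Let $n\equiv1,2\pmod8$, let $\varepsilon$ be a spin structure on $M$, and let $X$ be a real representation of $F$. Then*
$$\operatorname{ind}_M(X)=\dim_{\mathbb C}(\Delta\otimes_{\mathbb R}X)^\Gamma\bmod2,$$
*where $\Gamma$ acts through $\varepsilon$ and $q$.*

For flat manifolds this is the familiar fact that harmonic spinors are parallel. The general proof is a collapsing argument; compare [AB].

*Proof.* Choose an $F$-invariant inner product on the Lie algebra $\mathfrak n$, with a left-invariant orthonormal frame $Y_1,\dots,Y_n$. Twisted spinors are then $\Gamma$-equivariant vector-valued functions on $N$.

The connection that makes the frame parallel is $\Gamma$-invariant, and its Dirac operator is $\mathcal D=\sum e_aY_a$. This operator is self-adjoint because the $Y_a$ are divergence-free. It has the same symbol and the same real or quaternionic symmetry as the Levi-Civita Dirac operator. By homotopy invariance along the segment joining them, $\mathcal D$ computes the index.

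It suffices to find an inner product for which $\ker\mathcal D$ consists of constant functions. Our functions descend to the compact nilmanifold $(\Lambda\cap\ker\varepsilon)\backslash N$. Let $\lambda$ be the first positive eigenvalue of its scalar Laplacian, and let $\delta$ be the norm of the Lie bracket. We have
$$\mathcal D^2=-\sum_aY_a^2+\sum_{a<b}e_ae_b[Y_a,Y_b].$$
Constants lie in $\ker\mathcal D$. If $\mathcal D\psi=0$ and $\psi$ has mean zero, integration gives
$$\|d\psi\|^2\le C\delta\,\|d\psi\|\,\|\psi\|\le C\delta\lambda^{-1/2}\|d\psi\|^2,$$
where $C$ depends only on $n$.

Let $\mathfrak v_j$ be the orthogonal complement of $\gamma_{j+1}\mathfrak n$ in $\gamma_j\mathfrak n$. Multiply lengths on $\mathfrak v_j$ by $\eta^{3^j}$, where $0<\eta\le1$. The inner product stays $F$-invariant. Since $3^{i+j}>3^i+3^j$, we have $\delta\to0$ as $\eta\to0$. The metric decreases and its volume form changes by a constant factor, so by the Rayleigh quotient $\lambda$ does not decrease. For small $\eta$ the inequality forces $\psi=0$. ∎

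*Proof of Theorem D(1).* The Stiefel–Whitney numbers vanish, since $M$ bounds by [DF]. It remains to show that $\operatorname{ind}_M(X)=0$ for every real representation $X$ of $F$, when $n=8k+1$ or $8k+2$ with $k\ge1$.

First let $F=S=\langle t\rangle$. If $\varepsilon$ is nontrivial on $\Lambda$, some element of $\Gamma$ acts on $\Delta\otimes X$ as $-1$, and the index is zero. Otherwise $\varepsilon$ factors through $F$. Put $x=\varepsilon(t)$.

If $n=8k+1$, then $\Delta$ is the complexification of a real representation $\Delta_{\mathbb R}$ of the connected group $\mathrm{Spin}(n)$. Its dimension $2^{4k}$ is even. So $x\otimes t$ is an orthogonal map of determinant 1 on the even-dimensional space $\Delta_{\mathbb R}\otimes X$. Its fixed space therefore has even dimension, and the index vanishes by Lemma 5.1.

If $n=8k+2$, choose $g\ne1$ in $\Gamma$ over $t$. It centralises the nontrivial element $g^{|S|}\in\Lambda$, so $\rho(t)$ has eigenvalue 1. Hence $x$ is conjugate into $\mathrm{Spin}(8k+1)$, on which $\Delta$ restricts to the spin module. The same argument applies.

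For general $F$, let $\pi:M'\to M$ be the Sylow cover. Pushing spinors forward gives
$$\operatorname{ind}_M(X\otimes\mathbb R[F/S])=\operatorname{ind}_{M'}(\pi^*X)=0$$
for all virtual real representations $X$ of $F$. Put $\nu=\mathbb R[F/S]-[F:S]$. Since $[F:S]$ is odd,
$$\operatorname{ind}_M(X)=\operatorname{ind}_M(X\nu)=\operatorname{ind}_M(X\nu^2)=\cdots.$$
The class $\nu$ has rank zero, so it is nilpotent in $KO(M)$. Thus $\operatorname{ind}_M(X)=0$. ∎

*Proof of Theorem D(2).* Flat manifolds have vanishing Stiefel–Whitney numbers [HR]. So every spin structure on a flat manifold bounds unless $n\equiv1,2\pmod8$. For $n\le2$ the orientable flat manifolds are $S^1$ and $T^2$, and both have a bounding spin structure.

Now let $n=8k+1$ or $8k+2$ with $k\ge1$.

*A free action.* Let $\mathcal H\subset\mathbb F_2^8$ be the extended Hamming code, consisting of the value vectors of the affine functions on $\mathbb F_2^3$. Put
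$$F=\mathcal H^k\subset\mathbb F_2^{8k}\times\{0\}\subset\mathbb F_2^n.$$
This group has order $2^{4k}$, and every element has weight divisible by 4. Its first $8k$ coordinate functionals are nonzero and distinct. Following the pattern of Lee and Szczarba [LS], let $c\in F$ act on $\mathbb R^n/\mathbb Z^n$ by
$$(c\cdot x)_a=(-1)^{c_a}x_a+\tfrac12c_{a+1},\qquad a\in\mathbb Z/n.$$
If $c\ne0$, then since $c_n=0$ there is an $a$ with $c_a=0$ and $c_{a+1}=1$. So the action is free, and its lifts to $\mathbb R^n$ form a Bieberbach group.

*A cover with few generators.* Choose lifts $y_1,\dots,y_{4k}$ of a basis of $F$. Each coordinate of each translation part may be changed independently by an integer. We can therefore arrange the following.

* For each $a\le8k$, the $y_j$ have no common fixed point in their action on the $a$-th coordinate line. Indeed, one of them acts as a reflection, and another can be made to move its fixed point.
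* Their translation parts in the last $n-8k$ coordinates span $\mathbb R^{n-8k}$.

Let $\Gamma=\langle y_1,\dots,y_{4k}\rangle$ and $\Lambda=\Gamma\cap\mathbb Z^n$, so that $\Gamma/\Lambda=F$. A finite group of isometries of a line has a fixed point. Hence $\Lambda$ has nonzero projection to each of the first $8k$ coordinate lines. Its projection to the remaining coordinates spans $\mathbb R^{n-8k}$.

These lines and $\mathbb R^{n-8k}$ are exactly the isotypic components of the $F$-module $\mathbb R^n$. The span of $\Lambda$ is a submodule, so it is all of $\mathbb R^n$. Thus $M=\Gamma\backslash\mathbb R^n$ is a closed orientable flat manifold with holonomy $F$.

*Its spin structures.* The lifts of $c\in F$ to $\mathrm{Spin}(n)$ are $\pm e_c$, where $e_c$ is the product of the $e_a$ with $c_a=1$. All weights are divisible by 4, so all these lifts have square 1. The preimage of $F$ is therefore elementary abelian, and it has $2^{4k}$ splittings. Since $\Gamma$ has $4k$ generators, $M$ has at most $2^{4k}$ spin structures. So $M$ is spin, and every spin structure comes from such a splitting.

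Let $c\ne0$, and choose $a$ with $c_a=1$. The element $e_ae_n\in\mathrm{Spin}(n)$ conjugates $e_c$ to $-e_c$, so $e_c$ has trace zero on $\Delta$. For every spin structure we obtain
$$\dim\Delta^\Gamma=\frac{\dim\Delta}{|F|}=1.$$
By Lemma 5.1 the untwisted index, which is Hitchin's $\alpha$-invariant, is nonzero. It is a spin bordism invariant, so no spin structure on $M$ bounds. ∎
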